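\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Gk}{G_{n,m}^{\delta\geq k+1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{{\bf d}}
\newcommand{\ad}{\bar d}
\newcommand{\ag}{\bar g}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On $k$-factors in random graphs with minimum degree $k+1$,\\ for all $k$ and all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\leq k\leq n-2$ and $(k+1)n/2\leq m\leq\binom n2$. We show that w.h.p.\ the random graph with $n$ vertices, $m$ edges and minimum degree at least $k+1$ has an $r$-factor for every $r\leq k$ with $rn$ even. When $rn$ is odd, the deletion of any vertex leaves a graph with an $r$-factor. The only exception is $r=k=n-4$, $m=n(n-3)/2$, where this has probability $e^{-1/6}+o(1)$. Anastos \cite{A} obtained the $k$-factor for bounded $k$ and $m/n$. It follows that w.h.p.\ all non-empty $(k+1)$-cores of the random graph process have these factors, simultaneously for all $k\geq2$. We also give a criterion, sharp up to a boundary case, for a $k$-factor in a sparse random graph with given degrees, all at least $k+1$.
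\end{abstract}

\section{Introduction}
This paper is about spanning regular subgraphs of random graphs with a prescribed minimum degree. Write $\Gk$ for a uniformly random graph with vertex set $[n]$, $m$ edges and all degrees at least $k+1$. An $r$-factor is an $r$-regular spanning subgraph. Parity may rule one out, so we write $G\in\cP_r$ if either $r|V(G)|$ is even and $G$ has an $r$-factor, or $r|V(G)|$ is odd and $G-z$ has an $r$-factor for every vertex $z$.

For $m=(k+1)n/2$ the model is the random $(k+1)$-regular graph. By Robinson and Wormald \cite{RW}, for fixed $k\geq2$ and even $n$ it decomposes into perfect matchings w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} Larger values of $m$ arise from cores. The $(k+1)$-core of a graph is its largest subgraph of minimum degree at least $k+1$, and the $(k+1)$-core of $G_{n,p}$, given its order $n'$ and size $m'$, is distributed as $G_{n',m'}^{\delta\geq k+1}$.

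Bollob\'as, Kim and Verstra\"ete \cite{BKV} conjectured that $G_{n,c/n}$ has a $k$-regular subgraph once $c$ exceeds the threshold for the $(k+1)$-core. For large fixed $k$, Pra{\l}at, Verstra\"ete and Wormald \cite{PVW} found a $k$-factor in the $(k+2)$-core, and Chan and Molloy \cite{CM} found one in the $(k+1)$-core. Anastos \cite{A} settled the conjecture. He proved that for fixed $k\geq2$ and $(k+1)/2<c=O(1)$, w.h.p.\ $G_{n,cn}^{\delta\geq k+1}\in\cP_k$, and that the factor can be found in linear time. He later packed Hamilton cycles in the same range \cite{A2}. In all of these results $k$ is a constant.

Our main theorem removes every restriction on $k\geq 2$ and on $m$. Call $(n,k,m)$ \emph{exceptional} if $n$ is odd, $k=n-4$ and $m=n(n-3)/2$.

\begin{theorem}\label{thm:main}
Let $k=k(n)$ and $m=m(n)$ satisfy $2\leq k\leq n-2$ and $(k+1)n/2\leq m\leq\binom n2$. If $(n,k,m)$ is not exceptional then w.h.p.\ $\Gk\in\cP_r$ for all $1\leq r\leq k$. For exceptional triples this event has probability $e^{-1/6}+o(1)$.
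\end{theorem}

The ranges of $k$ and $r$ cannot be enlarged. For $k=1$ and $m=n$ the graph w.h.p.\ has an odd cycle as a component. For fixed $k$ and fixed $m/n>(k+1)/2$, w.h.p.\ some vertex has $k+2$ neighbours of degree $k+1$, which rules out a $(k+1)$-factor.

Let $F_0\subset F_1\subset\dots\subset F_{\binom n2}$ be the random graph process on $[n]$, in which the edges are added one at a time in a uniformly random order. The next theorem is proved in \cite{A} for one fixed $k$ and $r=k$.

\begin{theorem}\label{thm:process}
W.h.p., for all $i\geq0$, all $k\geq2$ and all $1\leq r\leq k$, the $(k+1)$-core of $F_i$ is either empty or in $\cP_r$.
\end{theorem}

Our third theorem identifies the feature of the degrees that is responsible for the factor. Let $G_\bd$ be a uniformly random graph on $[n]$ with degree sequence $\bd=\bd(n)$, and let $D_n$ be the degree of a random vertex. We assume that $k\geq2$ is fixed and that
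\begin{equation}\label{eq:hyp}
\min_v d_v\geq k+1,\qquad D_n\to D\text{ in distribution},\qquad \E D_n^2\to\E D^2<\infty .
\end{equation}
Put $\mu=\E D$ and $\phi(x)=\E x^D$. For $x,y\in[0,1]$ define
\[
M(x)=\E\min\{k,\Bin(D,x)\},\qquad H(x,y)=M(x)+M(y)-\mu xy,\qquad \Phi(x)=\max_{0\leq y\leq1}H(x,y).
\]
One always has $\Phi(0)=\Phi(1)=k$. Salez \cite[Theorem 1]{S} proved that the largest subgraph of $G_\bd$ with maximum degree at most $k$ w.h.p.\ has $(\frac12\min\Phi+o(1))n$ edges. (The function he minimises is $\frac12\Phi\circ f$, with $f$ the bijection of $[0,1]$ defined in Section \ref{sec:bounded}.) This gives part (ii) below, but it leaves an error of $o(n)$ edges when $\min\Phi=k$.

\begin{theorem}\label{thm:degrees}
Assume \eqref{eq:hyp}.
\begin{itemize}
\item[(i)] If $\Phi>k$ on $(0,1)$ then w.h.p.\ $G_\bd\in\cP_r$ for all $1\leq r\leq k$. This applies whenever the derivative $\phi^{(k+1)}$ is log-concave on $(0,1)$.
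\item[(ii)] If $\Phi(x)<k$ for some $x$ then w.h.p.\ $G_\bd\notin\cP_k$.
\end{itemize}
\end{theorem}

Case (ii) does occur, for example when half of the degree sum comes from vertices of degree $k+1$ and the other half from vertices of degree $7k$.

Two things are left open. Theorem \ref{thm:degrees} does not decide the case in which $\Phi\geq k$ with equality at an interior point. Also, our proofs are not algorithmic, and we do not extend the linear running time of \cite{A} to the new range. The randomised algorithm for prescribed-degree subgraphs in the recent preprint \cite{O} finds the factors of Theorem \ref{thm:main} in time $m^{1+o(1)}$.

We do not use the results of \cite{A}, and no step needs a computer. Like \cite{PVW,CM} we verify Tutte's condition. For bounded average degree, large violations are excluded by a near-perfect fractional $k$-factor with most values bounded away from $0$ and $1$. We obtain it from a recursive distributional equation on the local limit of the graph. This method is due to Aldous \cite{Al}; see \cite{ELMP} for matchings on Galton--Watson trees. We solve the equation through a conserved quantity, as W\"astlund \cite{W} does for the complete graph. Log-concavity conditions for ordinary matchings appear in \cite{BF,BLS}. For growing average degree we use estimates on degrees and edges that hold up to the complete graph.

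Section \ref{sec:model} proves these estimates. Section \ref{sec:barriers} states Tutte's condition and deals with small violations. Bounded and unbounded average degree are treated in Sections \ref{sec:bounded} and \ref{sec:unbounded}. Section \ref{sec:final} handles nearly complete graphs and completes the proofs.

\section{The Random Graph Model}\label{sec:model}
Let $G\sim\Gk$, $V=[n]$ and $\ad=2m/n$. We write $e(A,B)$ for the number of ordered adjacent pairs in $A\times B$, and $e(A)$ for the number of edges spanned by $A$. For a function $h$ on $V$ we put $h(A)=\sum_{v\in A}h(v)$; in particular $d(A)$ is the degree sum of $A$. An event holds \emph{w.s.h.p.}\ (with sufficiently high probability) if it has probability $1-o(n^{-9})$. The parameters are arbitrary functions of $n$, so all estimates are uniform in them and we may pass to subsequences.

Given its degree sequence $\bd$, the graph $G$ is distributed as $G_\bd$. Let $N(\bd)$ be the number of graphs with degree sequence $\bd$. The first two lemmas are standard switching arguments; the second goes back to McKay \cite{McK}.

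\begin{lemma}\label{lem:transfer}
Let $d_u>d_w$, and let $\bd'$ arise from $\bd$ by moving one unit from $d_u$ to $d_w$. Then $N(\bd')\geq\frac{d_u}{d_w+1}N(\bd)\geq N(\bd)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of vertices other than $u,w$ that are adjacent to exactly one of $u,w$. Call two graphs \emph{$uw$-equivalent} if they have the same $\Sigma$ and differ only in which of $u,w$ the vertices of $\Sigma$ are joined to. Take a graph with degree sequence $\bd$, in which $u$ and $w$ have $a$ and $b$ neighbours in $\Sigma$. Its class contains $\binom{a+b}{a}$ graphs with degrees $\bd$ and $\binom{a+b}{a-1}$ with degrees $\bd'$. Since $d_u-a=d_w-b\geq0$ and $a\geq b+1$, the ratio $a/(b+1)$ is at least $d_u/(d_w+1)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\bd$ have sum $2m$ and maximum $\Delta$, with $\Delta^2=o(m)$. For every set $F$ of at most $m/4$ pairs, $\Pr(F\subseteq E(G_\bd))\leq\prod_{uv\in F}d_ud_v/m$.
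\end{lemma}
\begin{proof}
Let $uv\in F$. In a graph containing $F$, choose an ordered edge $xy\notin F$ with $x\notin N(u)\cup\{u\}$ and $y\notin N(v)\cup\{v\}$, and replace $uv,xy$ by $ux,vy$. There are at least $2m-2|F|-2\Delta(\Delta+1)\geq m$ choices. The new graph contains $F\setminus\{uv\}$ and arises in at most $d_ud_v$ ways. Now use induction on $|F|$.
\end{proof}

\subsection{The degree sequence}
\begin{lemma}\label{lem:degrees}
There is an absolute constant $C$ such that w.s.h.p.\ every non-empty $A\subseteq V$ satisfies the following, where $a=|A|$ and $\ell=\log(en/a)$.
\begin{itemize}
\item[(i)] $\big|\sqrt{d(A)}-\sqrt{\ad a}\big|\leq\sqrt{Ca\ell}$.
\item[(ii)] $d(A)-ka\leq C(\ad-k)a\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{(i)} Fix $u\neq w$ and condition on all other degrees. This fixes $\sigma=d(u)+d(w)$. The law of $d(u)$ is symmetric about $\sigma/2$. By Lemma \ref{lem:transfer}, its ratio to the law of $\Bin(\sigma,1/2)$ is non-increasing in the distance from $\sigma/2$. So $|d(u)-d(w)|$ is stochastically dominated by $|Z|$, where $Z$ is a sum of $\sigma$ independent random signs. We have $\E e^{Z^2/(4\sigma)}\leq2$ and $(\sqrt{d(u)}-\sqrt{d(w)})^2\leq(d(u)-d(w))^2/\sigma$. Hence $\exp\{(\sqrt{d(u)}-\sqrt{d(w)})^2/4\}$ has conditional expectation at most $2$. A product of such terms over $a$ disjoint pairs therefore has expectation at most $2^a$.

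Let $\nu$ be a median degree of $G$, and let $Y_A=\sum_{u\in A}(\sqrt{d(u)}-\sqrt\nu)^2$. For $a\leq n/8$, give the vertices of $A$ distinct random partners outside $A$. Given $G$, with probability at least $4^{-a}$ the number $\nu$ lies weakly between the two degrees in every pair. Thus $\E e^{Y_A/4}\leq8^a$. By Markov's inequality and a union bound, w.s.h.p.\ $Y_A\leq100a\ell$ for all such $A$. Splitting $V$ into nine parts gives $Y_V=O(n)$, so $Y_A=O(a\ell)$ for every $A$. By the triangle inequality $|\sqrt{d(A)}-\sqrt{\nu a}|\leq\sqrt{Y_A}$. Taking $A=V$ gives $|\sqrt{\ad}-\sqrt\nu|=O(1)$, and (i) follows.

\emph{(ii)} Put $g(v)=d(v)-k\geq1$, $\rho=\lceil4(\ad-k)\rceil$ and $h=\lceil50a\ell\rceil$. In every admissible degree sequence at most $n/4$ vertices have $g>\rho$. Fix $A$ and suppose that $g(A)\geq\rho(h+3a)$; then $h\leq n/4$. We can remove $h$ blocks of $\rho$ units of degree from vertices of $A$ so that every donor keeps $g\geq2\rho$. Give the blocks to $h$ distinct vertices with $g\leq\rho$, in one of at least $\binom{3n/4}{h}$ ways. By Lemma \ref{lem:transfer} this does not decrease $N(\cdot)$. The recipients now have $g>\rho$, so each outcome arises in at most $\binom{n/4}{h}\binom{h+a}{a}$ ways. Therefore
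\[
\Pr\big(g(A)\geq\rho(h+3a)\big)\leq3^{-h}2^{h+a}\leq 2^a(en/a)^{-20a}.
\]
A union bound over $A$ completes the proof.
\end{proof}

Fix $\theta=10^{-3}$. Part (i) implies that, for an absolute constant $C_1$,
\begin{equation}\label{eq:tail}
d(A)\leq C_1\ad\,|A|\,(n/|A|)^{\theta/2}\qquad\text{and}\qquad d(v)=\ad+O\big(\sqrt{\ad\log n}+\log n\big).
\end{equation}

We also use the configuration model \cite{Bol}, a uniform pairing of $2m$ points of which $d_v$ belong to $v$. Conditioned on being simple it gives $G_\bd$. If $m\to\infty$ and $\sum d_v^2=O(m)$, it is simple with probability bounded away from $0$ \cite{J}.

\begin{lemma}\label{lem:poisson}
Let $k$ be fixed and $\ad\to\mu<\infty$. Then w.s.h.p.\ the degree sequence of $G$ lies in a set of sequences that satisfy \eqref{eq:hyp} uniformly. Here $D$ is the constant $k+1$, or a Poisson variable conditioned to be at least $k+1$.
\end{lemma}
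\begin{proof}
Lemma \ref{lem:degrees}(i) bounds $\E D_n^3$, so only convergence in distribution is needed. This is immediate if $\mu=k+1$. Otherwise let $Z_1,\dots,Z_n$ be independent Poisson variables conditioned to be at least $k+1$, with mean $\ad$. By the local limit theorem their sum equals $2m$ with probability $\Omega(n^{-1/2})$. As $N(\bd)=(2m-1)!!\Pr(\text{simple})/\prod d_v!$, the degree sequence of $G$ has the law of $(Z_v)$ conditioned on this sum and reweighted by $\Pr(\text{simple})$. The weight has conditional mean $\Omega(1)$, since $\sum Z_v^2=O(n)$ with probability $1-O(1/n)$. So the probability of any event grows by a factor $O(\sqrt n)$ at most, and the Chernoff bound applies.
\end{proof}

\subsection{Properties of $\Gk$}
\begin{lemma}\label{lem:edges}
There is an absolute constant $\eps_0>0$ such that the following hold w.s.h.p.
\begin{itemize}
\item[(i)] If $\ad=o(n)$, then for all $X\subseteq B\subseteq V$ with $b=|B|\leq\eps_0n$, at most $1.01b+d(X)(b/n)^\theta+11$ edges of $G[B]$ meet $X$.
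\item[(ii)] If $\ad\to\infty$, then $e(A,B)\geq(1-\gamma)\ad|A||B|/n-4\gamma^{-1}n\log\ad$ for all $A,B\subseteq V$ and $0<\gamma<1$.
\item[(iii)] If $\ad=\Omega(n)$, then any two vertices have $\ad^2/n+O(n^{2/3})$ common neighbours.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{(i)} Condition on a degree sequence satisfying \eqref{eq:tail}, so that $\Delta^2=o(m)$. Let $t$ be the least integer above the stated bound. For small $\eps_0$ we have $t\leq m/4$. By Lemma \ref{lem:spread} and \eqref{eq:tail}, a given pair $X,B$ fails with probability at most
\[
\Big(\frac{e\,d(X)d(B)}{tm}\Big)^t\leq\big(2eC_1(b/n)^{1-3\theta/2}\big)^t\leq(b/n)^{0.998t}\leq(b/n)^{1.007b+10}.
\]
There are at most $(2en/b)^b$ pairs with $|B|=b$. For small $\eps_0$ the total is at most $\sum_b2^{-b}(b/n)^{10}=O(n^{-10})$.

\emph{(ii)} Let $G_{n,m}$ be the uniform graph with $m$ edges. By Lemma \ref{lem:transfer} one of its most likely degree sequences has all entries in $\{\lfloor\ad\rfloor,\lceil\ad\rceil\}$. There are at most $\binom{2m+n}{n}\leq(e(\ad+1))^n$ degree sequences. Hence $\Pr(\delta(G_{n,m})\geq k+1)\geq(e(\ad+1))^{-n}$.

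In $G_{n,m}$ the variable $e(A,B)$ is a sum of $m$ values in $[0,2]$ sampled without replacement, and has mean $\xi\geq\ad|A||B|/n-n$. By the Chernoff bound for such sums \cite{Hoe}, it is below $\xi-\sqrt{12\xi n\log\ad}$ with probability at most $\ad^{-3n}$. This survives both the union bound over $4^n$ pairs and the conditioning. Finally $\sqrt{12\xi n\log\ad}\leq\gamma\xi+3\gamma^{-1}n\log\ad$.

\emph{(iii)} Fix distinct $z,u,w$. Condition on a degree sequence satisfying \eqref{eq:tail} and on the $uw$-equivalence class of $G$. This determines $N(z)\setminus\{u,w\}$. The set $N(u)\cap\Sigma$ is a uniform subset of $\Sigma$ of a fixed size $|\Sigma|/2+O(\sqrt{n\log n})$. So with probability $1-e^{-\Omega(n^{1/3})}$ the codegrees of $z,u$ and of $z,w$ differ by $O(n^{2/3})$. Now average over $w$, using $\sum_{w\neq z}|N(z)\cap N(w)|=\sum_{v\in N(z)}(d(v)-1)=\ad^2+O(n^{5/3})$.
\end{proof}

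\section{Barriers}\label{sec:barriers}
In this section $r\geq1$ and $G$ is any graph on $n$ vertices with minimum degree at least $\max\{r+1,3\}$. Put $g(v)=d(v)-r\geq1$. Put $\zeta=0$ if $rn$ is even and $\zeta=r$ if $rn$ is odd. For disjoint $S,T\subseteq V$ let
\begin{equation}\label{eq:beta}
\begin{split}
\beta(S,T)&=r|S|-r|T|+e(T,V\setminus S)\\
&=r|S|+g(T)-e(S,T)\\
&=g(T)-g(S)+e(S,V\setminus T).
\end{split}
\end{equation}
Let $q(S,T)$ count the components $K$ of $G-S-T$ with $r|K|+e(K,T)$ odd. Tutte's theorem \cite{T} states that $G$ has an $r$-factor if and only if $\beta(S,T)\geq q(S,T)$ for all $S,T$, and that $\beta-q\equiv rn\pmod2$.

Suppose that $G\notin\cP_r$. If $rn$ is odd, choose $z$ such that $G-z$ has no $r$-factor, apply the theorem to $G-z$, and then add $z$ to $S$. For either parity we obtain a \emph{Tutte pair}, that is, a pair with
\begin{equation}\label{eq:tutte}
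\beta(S,T)\leq q(S,T)+\zeta-2,\qquad\text{and } z\in S\text{ if }\zeta>0 .
\end{equation}
A \emph{barrier} is a partition $(S,T,W,L)$ of $V$ with no edges between $W$ and $L$, with $z\in S$ if $\zeta>0$, and with
\begin{equation}\label{eq:barrier}
\beta(S,T)\leq c(W)+\zeta-1 .
\end{equation}
Here $c(W)$ is the number of components of $G[W]$. The \emph{size} of the barrier is $|B|$, where $B=S\cup T\cup W$. A Tutte pair gives a barrier when we take $L$ to be any one component of $G-S-T$, or $L=\emptyset$ if there is none.

\begin{lemma}\label{lem:small}
If $G$ has a barrier of size at most $b$, then some set $B$ with $|B|\leq b$ spans more than $1.05|B|$ edges.
\end{lemma}
\begin{proof}
Take a barrier of minimum size. Let $S'=S\setminus\{z\}$ if $\zeta>0$, and $S'=S$ otherwise. Suppose that $v\in T$ has $e(v,S\cup W)\leq g(v)$, or that $v\in S'$ has $e(v,T\cup W)\leq r$. Move $v$ into $L$, together with all components of $G[W]$ adjacent to it. By the second line of \eqref{eq:beta} we get a smaller barrier. So every vertex of $T$ has at least two neighbours in $S\cup W$, and every vertex of $S'$ has at least two in $T\cup W$.

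A component $K$ of $G[W]$ meets at least $1+\frac54|K|$ edges, all inside $B$. Indeed, it meets at least $\frac32|K|$ edges, which suffices for $|K|\geq4$, and at least $3|K|-\binom{|K|}{2}$ edges, which suffices for $|K|\leq3$. By \eqref{eq:barrier},
\begin{equation}\label{eq:eST}
e(S,T)\geq r|S'|+g(T)+1-c(W).
\end{equation}
Adding these counts gives
\[
e(B)-|B|\geq(r-1)|S'|+(g(T)-|T|)+|W|/4 .
\]
If $r\geq2$ let $P=T$ and $Q=S'\cup W$. If $r=1$ then $g\geq2$, and we let $P=S'$ and $Q=T\cup W$. In both cases $e(B)\geq|B|+|Q|/4$ and $e(B)\geq2|P|$. If $Q$ were empty then $P$ would be empty too, contradicting \eqref{eq:eST}. Hence $|B|\leq|P|+2|Q|$. If $|P|\geq3|Q|$ then $e(B)\geq2|P|\geq1.2|B|$. Otherwise $|B|<5|Q|$ and $e(B)>1.05|B|$.
\end{proof}

\section{Analysis for bounded average degree}\label{sec:bounded}
Throughout this section we assume \eqref{eq:hyp} and work with $G_\bd$. The goal is the following lemma, which is proved in Subsection \ref{sub:large}.

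\begin{lemma}\label{lem:bounded}
Suppose that $\Phi>k$ on $(0,1)$. Fix $1\leq r\leq k$ and $\eps>0$. Then w.s.h.p.\ either $G_\bd\in\cP_r$ or $G_\bd$ has a barrier of size at most $\eps n$.
\end{lemma}

Define $\hat D$ by $\Pr(\hat D=j-1)=j\Pr(D=j)/\mu$, and let $f(x)=\Pr(\Bin(\hat D,x)\leq k-1)$. Differentiation gives $M'=\mu f$ and, on $(0,1)$,
\begin{equation}\label{eq:fprime}
-f'(x)=\frac{x^{k-1}\phi^{(k+1)}(1-x)}{\mu\,(k-1)!}>0 .
\end{equation}
As $\hat D\geq k$, the function $f$ is a decreasing bijection of $[0,1]$. We have $H_x=\mu(f(x)-y)$ and $H_y=\mu(f(y)-x)$. So $H$ is strictly concave in each variable and $\Phi(x)=H(x,f^{-1}(x))$.

\subsection{The criterion}
\begin{lemma}\label{lem:logconcave}
If $\phi^{(k+1)}$ is log-concave on $(0,1)$ then $\Phi>k$ on $(0,1)$. In particular this holds for the distributions of Lemma \ref{lem:poisson}.
\end{lemma}
\begin{proof}
Otherwise $\Phi$ attains its minimum at some $x\in(0,1)$. Since $\Phi'=\mu(f-f^{-1})$, the point $y=f(x)$ satisfies $f(y)=x$. The inequality $\Phi''(x)\geq0$ reads $f'(x)f'(y)\leq1$. So $h=f\circ f$ fixes $0$, $x$ and $1$, and $h'(x)\leq1$. By the mean value theorem $h'$ takes the value $1$ on both sides of $x$. Therefore $\log h'$ has a local minimum in $(0,1)$.

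Let $\lambda=\log(-f')$. By \eqref{eq:fprime} and $k\geq2$ we have $\lambda''<0$. Now $\log h'=\lambda\circ f+\lambda$ and $f''=\lambda'f'$. At a critical point of $\log h'$ we have $(\lambda'\circ f)f'=-\lambda'$, and so
\[
(\log h')''=(\lambda''\circ f)(f')^2-(\lambda')^2+\lambda''<0 .
\]
This is a contradiction. (The calculation is Singer's minimum principle for maps with negative Schwarzian derivative \cite{Si}.) For the distributions of Lemma \ref{lem:poisson}, $\log\phi^{(k+1)}$ is affine.
\end{proof}

\begin{lemma}\label{lem:rde}
If $\Phi>k$ on $(0,1)$ then there is a continuous distribution function $\Lambda$ on $\mathbb R$ with
\[
\Lambda(t)=\int_0^\infty e^{-u}f(\Lambda(u-t))\,du\qquad\text{for all }t\in\mathbb R .
\]
\end{lemma}
\begin{proof}
For $x\in(0,1)$ we have $H(x,0)=M(x)<k<\Phi(x)$. Let $\psi(x)\in(0,1)$ be the smallest root of $H(x,\cdot)=k$. By concavity it is the only root with $H_y>0$. Hence $\psi$ is smooth and $\psi'=-H_x/H_y$.

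The derivative $H_x$ does not vanish at $(x,\psi(x))$, since that would give $\Phi(\psi(x))=k$. So $\psi$ is strictly monotone. As $x\to0$ we have $M(\psi(x))\to k$, that is, $\psi(x)\to1$. Thus $\psi$ is decreasing and $H_x>0$ along its graph. By the symmetry of $H$ it follows that $\psi(\psi(x))=x$. So $\psi$ is a decreasing bijection of $(0,1)$. Let $x^*$ be its fixed point.

For $t\geq0$ define $\Lambda$ by $\Lambda(0)=x^*$ and $\Lambda'=f(\psi(\Lambda))-\Lambda$. The right-hand side is positive and at most $1-\Lambda$. So the solution exists for all $t\geq0$ and increases to $1$. Put $\Lambda(-t)=\psi(\Lambda(t))$. Then $\Lambda$ is a continuous distribution function. The formula for $\psi'$ shows that
\[
\Lambda'(t)=f(\Lambda(-t))-\Lambda(t)
\]
holds for negative $t$ as well as for positive $t$. Multiply by $e^t$ and integrate from $-\infty$.
\end{proof}

\subsection{A fractional $k$-factor}
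A \emph{branch} is a Galton--Watson tree with offspring distribution $\hat D$. Let $\mathcal T$ be the tree whose root is joined to $D$ independent branches. The configuration model converges locally to $\mathcal T$ \cite{Hof}. For a fixed depth and a fixed finite rooted tree, a switching changes the number of vertices with that neighbourhood by $O(1)$. So by Azuma's inequality (see \cite[Theorem 2.19]{Wo}), w.s.h.p.\ this number is within $o(n)$ of $n$ times the corresponding probability in $\mathcal T$. In particular, w.s.h.p.\ $G_\bd$ has only $o(n)$ vertex-disjoint cycles.

\begin{lemma}\label{lem:fractional}
Suppose that $\Phi>k$ on $(0,1)$. For every $\gamma>0$ there is $\kappa>0$ with the following property. For every $\xi>0$, w.s.h.p.\ there is $x:E(G_\bd)\to[0,1]$ such that
\begin{itemize}
\item[(i)] $\sum_v\big|\sum_{e\ni v}x_e-k\big|\leq\xi n$, and
\item[(ii)] $x_e\in[\kappa,1-\kappa]$ for all but at most $\gamma n/2$ edges.
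\end{itemize}
\end{lemma}
\begin{proof}
Let $\Pr(X>t)=f(\Lambda(t))$, and let $w$ be an independent exponential variable with mean $1$. By Lemma \ref{lem:rde}, $w-X$ has distribution function $\Lambda$. So the $k$th smallest of $\hat D$ independent copies of $w-X$ is distributed as $X$.

By Kolmogorov's extension theorem we can therefore give a branch independent exponential edge weights, and vertex labels, with two properties. First, each label $X_u$ is the $k$th smallest of the numbers $w_{uu'}-X_{u'}$ over the children $u'$ of $u$. Second, given the tree and the weights down to any generation, the labelled subtrees rooted in that generation are independent copies of the whole, with root labels distributed as $X$.

Take two independent labelled branches with root labels $X,X'$, and an independent weight $w$. Let $\tau,\tau'$ be the underlying unlabelled and unweighted trees, and put
\[
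p(\tau,\tau')=\Pr(w<X+X'\mid\tau,\tau').
\]
This function is symmetric. Given $\tau,\tau'$, both $w$ and $X$ are unbounded above, the latter because the weights at the root are. Since $w,X,X'$ are conditionally independent, $0<p<1$ almost surely.

Now join a root to $j$ independent labelled branches $\tau_1,\dots,\tau_j$ with root labels $X_i$, by edges of weights $w_i$. Let $\tau_i'$ be the tree on the root's side of the $i$th edge. Label its root by the $k$th smallest of the numbers $w_l-X_l$, $l\neq i$. This is a labelled branch conditioned to have root degree $j-1$, and it is independent of $\tau_i,X_i,w_i$. So $p(\tau_i,\tau_i')$ is the conditional probability, given the trees, that $w_i-X_i$ is among the $k$ smallest of all $j$ numbers. Ties have probability $0$. Hence at the root of $\mathcal T$, almost surely,
\[
\sum_{i=1}^{D}p(\tau_i,\tau_i')=k .
\]

Let $p_\ell$ be the conditional expectation of $p$ given the first $\ell$ generations of both trees. By martingale convergence $\E|p-p_\ell|\to0$, and by the definition of $\hat D$,
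\[
\E\Big|\sum_{i=1}^{D}p_\ell(\tau_i,\tau_i')-k\Big|\leq\mu\E|p-p_\ell| .
\]
Choose $\kappa$ with $\mu\Pr(p\notin[2\kappa,1-2\kappa])\leq\gamma/2$, and then choose $\ell$ large. For an edge $e$ of $G_\bd$, let $x_e$ be the value of $p_\ell$ on the depth-$\ell$ neighbourhoods of its two ends, with $e$ removed. Put $x_e=0$ if these are not disjoint trees that occur in a branch with positive probability. Local convergence and the uniform integrability of the degrees give (i) and (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:bounded}}\label{sub:large}
\begin{lemma}\label{lem:cuts}
For every $\eps>0$ there is $\gamma>0$ such that w.s.h.p.\ no partition $(A_1,A_2,A_3,A_4)$ of $V$ has both of these properties: $d(A_i)\leq(1-\eps)2m$ for every $i$; and all but at most $\gamma n$ edges join $A_1$ to $A_2$, or lie inside $A_3$, or lie inside $A_4$.
\end{lemma}
\begin{proof}
We use the configuration model. Fix a partition and put $\alpha_i=d(A_i)/2m$. Choose the $2j\leq2\gamma n$ points of the exceptional edges, and let $a_i$ points remain in $A_i$. We need $a_1=a_2$, and then the pairing is as required with probability
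\[
\frac{(2j-1)!!\;a_1!\,(a_3-1)!!\,(a_4-1)!!}{(2m-1)!!}\leq n^{O(1)}\prod_{i=1}^4\Big(\frac{a_i}{2m}\Big)^{a_i/2}.
\]
So the partition has the second property with probability at most $e^{\eta n}\prod_i\alpha_i^{d(A_i)/2}$, where $\eta\to0$ as $\gamma\to0$. There are $O(n^3)$ vectors $(\alpha_i)$. For each one, the sum of $\prod_i\alpha_i^{d(A_i)/2}$ over the partitions is at most
\[
\prod_v\sum_i\alpha_i^{d_v/2}\leq\Big(\sum_i\alpha_i^{3/2}\Big)^n\leq(1-\eps)^{n/2}.
\]
For small $\gamma$ the total is exponentially small.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:bounded}:}
We may assume that $\eps\leq1/3$. Take $\gamma\leq1/4$ from Lemma \ref{lem:cuts}. Take $\kappa$ and $x$ from Lemma \ref{lem:fractional}, with $\xi=\kappa\gamma/(4k)$. Suppose that $G_\bd\notin\cP_r$. As is usual (see \cite{KW}), choose a Tutte pair with $S\cup T$ maximal, and let $U=V\setminus(S\cup T)$.

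Moving $v\in U$ into $S$ changes $\beta$ by $r-e(v,T)$, and moving it into $T$ changes $\beta$ by $g(v)-e(v,S)$. Either move decreases $q$ by at most $1$. By maximality and parity, either move increases $\beta-q$ by at least $2$. So both changes in $\beta$ are at least $1$, and adding them gives $e(v,U)\geq2$. Thus every component of $G_\bd[U]$ contains a cycle. Hence $q=o(n)$, and $\beta(S,T)\leq\xi n$ by \eqref{eq:tutte}.

Let $y=rx/k$. Write $y(A,B)$ for the sum of $y_{uv}$ over adjacent pairs $(u,v)\in A\times B$. By (i), $r|S|-r|T|\geq y(S,V\setminus T)-y(T,V\setminus S)-\xi n$. Therefore
\[
y(S,V\setminus T)+(1-y)(T,V\setminus S)\leq\beta(S,T)+\xi n\leq2\xi n .
\]
Call an edge \emph{stray} if it meets $S\cup T$ but does not join $S$ to $T$. A stray edge with $x_e\in[\kappa,1-\kappa]$ contributes at least $\kappa/k$ to the left-hand side. So there are at most $\gamma n/2+2\xi nk/\kappa=\gamma n$ stray edges. In particular $d(S),d(T)\leq m+2\gamma n\leq(1-\eps)2m$.

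Suppose that every component of $G_\bd[U]$ has degree sum at most $(1-\eps)2m$. Since $\eps\leq1/3$, we can group the components into two sets $A_3,A_4$ that satisfy the same bound. Then $(S,T,A_3,A_4)$ contradicts Lemma \ref{lem:cuts}. So some component $L$ has $d(L)>(1-\eps)2m$, and it gives a barrier of size at most $2\eps m/3$. As $m=O(n)$ and $\eps$ is arbitrary, the lemma follows.
\qed

\section{Analysis for unbounded average degree}\label{sec:unbounded}
We return to $G\sim\Gk$. Let
\[
R=n-2-k\qquad\text{and}\qquad s=m-(k+1)n/2 .
\]
Call a sequence of parameters \emph{nearly complete} if $r=k$, $kn$ is odd, and $R+s=o(n)$.

\begin{lemma}\label{lem:unbounded}
Let $1\leq r\leq k$ and $\ad\to\infty$, with either $\ad=o(n)$ or $\ad=\Omega(n)$. Suppose that no subsequence is nearly complete. Then w.s.h.p.\ either $G\in\cP_r$ or $G$ has a barrier of size at most $ne^{-\sqrt{\ad}}$.
\end{lemma}
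\begin{proof}
Suppose not. Then for infinitely many $n$ there is a graph $G\notin\cP_r$ that satisfies the conclusions of Lemmas \ref{lem:degrees} and \ref{lem:edges} and has no such barrier. Take a Tutte pair and let $L$ be a largest component of $G-S-T$. We obtain a barrier $(S,T,W,L)$ with $|B|>ne^{-\sqrt{\ad}}$.

The components of $G-S-T$ can be grouped into two sets, each of size at least $|W|/3$. There are no edges between these sets, so Lemma \ref{lem:edges}(ii) gives
\begin{equation}\label{eq:W}
|W|=O\Big(n\sqrt{\log\ad/\ad}\Big).
\end{equation}
Put $\eps=(\log\ad)^{-2}$. Passing to a subsequence, we may assume that one of the following cases always holds.

\medskip\noindent\textbf{Case 1:} $r\leq(1-\eps)\ad$. Let $X=T\cup W$. By \eqref{eq:barrier} and the first line of \eqref{eq:beta},
\begin{equation}\label{eq:case1}
r|S|-\zeta+e(T,V\setminus S)+1\leq r|T|+|W|\leq r|X| .
\end{equation}
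Since $\zeta\leq r\min\{1,|S|\}$, this gives $|S|\leq|X|$ and $e(X,L)=e(T,L)\leq r|X|$. In particular $|S|\leq n/2$ and $|B|\leq2|X|$.

Let $\xi=\ad|T|(n-|S|)/n$. We have $r(|T|-|S|)\leq r|T|(n-|S|)/n\leq(1-\eps)\xi$. So \eqref{eq:case1} and Lemma \ref{lem:edges}(ii) give
\[
(1-\eps/2)\xi-8\eps^{-1}n\log\ad\leq e(T,V\setminus S)\leq(1-\eps)\xi+2n .
\]
Hence $|T|=O(n\log^5\ad/\ad)$. Together with \eqref{eq:W} this yields $|B|\leq n\ad^{-1/3}$.

If $\ad=o(n)$, Lemma \ref{lem:edges}(i) gives $e(X,B)\leq27|X|+2\ad^{-\theta/3}d(X)$. If $\ad=\Omega(n)$, then $e(X,B)\leq|X||B|=O(\ad^{2/3}|X|)$. In both cases $d(X)\leq r|X|+e(X,B)$ implies that $d(X)\leq(1-\eps/2)\ad|X|$. Lemma \ref{lem:degrees}(i) now gives $C\log(en/|X|)\geq\eps^2\ad/16$. So $|B|\leq2|X|\leq ne^{-\sqrt{\ad}}$, a contradiction.

\medskip\noindent\textbf{Case 2:} $r>(1-\eps)\ad$. Let $X=S\cup W$ and $x=|X|$. By \eqref{eq:barrier} and the third line of \eqref{eq:beta},
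\begin{equation}\label{eq:case2}
g(T)+e(S,V\setminus T)+1\leq g(X)+\zeta .
\end{equation}
So $x\geq1$ and $|B|\leq2g(X)+\zeta\leq3d(X)$. Note that $e(X,L)=e(S,L)\leq e(S,V\setminus T)$. If $\zeta>0$ then $x\geq2$, because for $X=\{z\}$ inequality \eqref{eq:case2} would give $d(z)+1\leq d(z)$.

Let $\ell=\log(en/x)$. If $\ell\geq\ad^{2/3}$, Lemma \ref{lem:degrees}(i) gives $|B|=O(x\ell^{3/2})=O(n\ell^{3/2}e^{-\ell})$, which is less than $ne^{-\sqrt{\ad}}$. So $\ell<\ad^{2/3}$, and the same lemma gives
\begin{equation}\label{eq:gX}
g(X)\leq\big(1+O(\ad^{-1/6})\big)\ad x-rx\leq2\eps\ad x .
\end{equation}
Put $\ag=\ad-r$, so that $g(V)=\ag n$ and $\ag\geq k+1-r\geq1$. By Lemma \ref{lem:degrees}(ii),
\begin{equation}\label{eq:ui}
g(A)=o(\ag n)\qquad\text{whenever }|A|=o(n).
\end{equation}
We pass to a subsequence once more.

\medskip\noindent\textbf{Case 2a:} $g(X)=\Omega(n)$. By \eqref{eq:gX}, $\ad x=\Omega(n\log^2\ad)$. By \eqref{eq:case2} and \eqref{eq:gX}, both $e(X,L)$ and $e(S,S)$ are $O(\eps\ad x)$. Lemma \ref{lem:edges}(ii) with $\gamma=1/2$ then gives $|L|=o(n)$ and $|S|=o(n)$. With \eqref{eq:W} we get $|V\setminus T|=o(n)$. So \eqref{eq:ui} gives $g(X)=o(\ag n)$ and $g(T)=(1-o(1))\ag n$. Now \eqref{eq:case2} forces $\zeta\geq(1-o(1))\ag n$. Hence $\zeta=r=(1-o(1))n$ and $\ag=1+o(1)$, and so $r=k$. The sequence is nearly complete, a contradiction.

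\medskip\noindent\textbf{Case 2b:} $g(X)=o(n)$ and $\ad=o(n)$. Then $|B|=o(n)$. The sum $d(X)$ equals $e(X,L)+e(X)$ plus the number of edges of $G[B]$ that meet $X$. Apply Lemma \ref{lem:edges}(i) to the pairs $X,X$ and $X,B$, and then use \eqref{eq:case2}:
\[
(1-o(1))d(X)\leq e(X,L)+1.01(|T|+2x)+22\leq1.01(g(X)+\zeta)+O(x).
\]
Since $\zeta\leq\ad x/2$, by \eqref{eq:gX} the right-hand side is at most $(0.505+o(1))\ad x$. This contradicts $d(X)\geq rx\geq(1-\eps)\ad x$.

\medskip\noindent\textbf{Case 2c:} $g(X)=o(n)$ and $\ad=\Omega(n)$. If $\zeta=0$, then by \eqref{eq:case2} a vertex of $X$ has degree at most $x+|T|+e(X,L)=o(n)$, which is impossible. So $\zeta=r$, and there is $u\in X\setminus\{z\}$. By \eqref{eq:case2},
\begin{equation}\label{eq:two}
\sum_{v\in V}\min\{g(v),e(v,\{u,z\})\}\leq2x+g(T)+e(X,L)\leq r+o(n).
\end{equation}
The left-hand side is at least $|N(u)\cup N(z)|$, which equals $2\ad-\ad^2/n+o(n)$ by Lemma \ref{lem:edges}(iii). As $r\leq\ad$, we get $\ad=(1-o(1))n$. So all but $o(n)$ vertices are adjacent to both $u$ and $z$. Then \eqref{eq:two} shows that $g(v)=1$ for all but $o(n)$ vertices, and \eqref{eq:ui} gives $\ag=1+o(1)$. Again the sequence is nearly complete, a contradiction.
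\end{proof}

\section{Factors of $\Gk$}\label{sec:final}
\subsection{Nearly complete graphs}
Call $(n,k,m)$ \emph{borderline} if $kn$ is odd, $R\geq2$ and $R+s\leq\log n$. The exceptional triples are the borderline ones with $(R,s)=(2,0)$.

\begin{lemma}\label{lem:complete}
Suppose that $kn$ is odd and $R+s=o(n)$.
\begin{itemize}
\item[(i)] If $(n,k,m)$ is not borderline then w.s.h.p.\ $G\in\cP_k$.
\item[(ii)] If it is borderline but not exceptional then w.h.p.\ $G\in\cP_k$.
\item[(iii)] If it is exceptional then $\Pr(G\in\cP_k)\to e^{-1/6}$.
\end{itemize}
\end{lemma}
\begin{proof}
The number $R$ is even. If $R=0$ then $G$ is complete and $G-z$ is $k$-regular, so let $R\geq2$. The complement $\bar G$ has $Rn/2-s$ edges and maximum degree at most $R$. Write $\bar N(v)$ for neighbourhoods in $\bar G$. Let $y(v)=d(v)-k-1=R-|\bar N(v)|$ and $Z=\{v:y(v)\geq1\}$, so that $|Z|\leq y(V)=2s$. Given the degrees, Lemma \ref{lem:spread} shows that any $j=o(n)$ given pairs all lie in $\bar G$ with probability at most $(3R/n)^j$.

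We claim that for $t\geq1$,
\begin{equation}\label{eq:y}
\Pr\Big(\sum_v(y(v)-1)_+\geq t\Big)\leq\big(O(s^2/(tn))\big)^t .
\end{equation}
Indeed, on this event $t\leq2s$, and we can remove $t$ units of degree so that every donor keeps $y\geq1$. Give them to $t$ distinct vertices with $y=0$. There are at least $\binom{n-2s}{t}$ choices, and each outcome arises in at most $\binom{2s}{t}\binom{4s}{t}$ ways. So \eqref{eq:y} follows from Lemma \ref{lem:transfer}.

Fix a vertex $z$. For $v\neq z$ let $h(v)=d_{G-z}(v)-k=y(v)+\mathbf 1[v\in\bar N(z)]$, and let $P$ be the support of $h$. Then $G-z$ has a $k$-factor if and only if $G[P]$ has a subgraph with degrees $h$. The sum $h(P)=R+2s-2y(z)$ is even.

\emph{(i)} Let $t=\lceil(R+s)/100\rceil\geq(\log n)/100$. We claim that w.s.h.p.\ the following numbers are all less than $t$: the sum in \eqref{eq:y}, every $|\bar N(v)\cap Z|$, and every $|\bar N(u)\cap\bar N(v)|$ with $u\neq v$. The failure probability is at most
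\[
\big(O(s/n)\big)^t+n\binom{2s}{t}\Big(\frac{3R}{n}\Big)^t+n^2\binom nt\Big(\frac{3R}{n}\Big)^{2t}\leq n^2\Big(O\Big(\frac{R+s}{n}\Big)\Big)^t=n^{-\omega(1)} .
\]
Then for every $z$ we have $y(z)\leq t$ and $\sum(h(v)-1)_+<2t$. Hence $|P|\geq R+2s-4t\geq90t$. Also $\bar G[P]$ has maximum degree less than $2t$. The vertices with $h\geq2$ need fewer than $4t$ edges in total, and we join them greedily to distinct vertices with $h=1$. An even number of vertices remain, at least $84t$, and each has fewer than $2t$ non-neighbours among them. By Dirac's theorem they have a perfect matching in $G$.

\emph{(ii)} By \eqref{eq:y}, w.h.p.\ $y\leq1$. Moreover, w.h.p.\ $\bar G$ has no subgraph $J$ on at most five vertices with $e(J)+|V(J)\cap Z|>|V(J)|$, since the expected number of these is $(\log n)^{O(1)}/n$. In particular no edge of $\bar G$ lies inside $Z$, so every edge of $\bar G[P]$ meets $\bar N(z)$.

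Call the edges of $\bar G[P]$ and the vertices of $\bar N(z)\cap Z$ \emph{defects}. Two defects, joined to $z$ by edges of $\bar G$, would form a forbidden subgraph $J$. So would a single defect if $z\in Z$. If there is no defect then $G[P]$ is complete, $h\equiv1$ on $P$, and we take a perfect matching. Otherwise there is exactly one defect, $z\notin Z$, and $h(P)=R+2s\geq4$. If the defect is an edge, then $h\equiv1$ on $P$ and $G[P]$ is a complete graph of even order at least $4$ minus one edge, so it has a perfect matching. If the defect is a vertex, it is the only one with $h=2$, and $G[P]$ is complete of odd order at least $3$. We take a path of length two and a matching.

\emph{(iii)} Now $\bar G$ is a uniform $2$-regular graph, $P=\bar N(z)$ and $h\equiv1$ on $P$. So $G\in\cP_k$ if and only if $\bar G$ has no triangle. The number of triangles is asymptotically Poisson with mean $1/6$ \cite{Bol,Wo}.
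\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:process} and \ref{thm:degrees}}
Call a graph on $n$ vertices \emph{locally dense} if its average degree is at most $\log^2n$ and some set of at most $400$ vertices spans more edges than it has vertices.

\begin{lemma}\label{lem:all}
Let $k\geq2$ and $1\leq r\leq k$. Suppose that $r<k$ or that $(n,k,m)$ is not borderline. Then w.s.h.p.\ $\Gk$ is in $\cP_r$ or is locally dense.
\end{lemma}
\begin{proof}
By passing to a subsequence we may assume one of three things: the sequence is nearly complete; or $k,r$ are fixed and $\ad$ converges; or Lemma \ref{lem:unbounded} applies. The first case is Lemma \ref{lem:complete}(i).

In the second case, fix a small $\eps>0$. Lemmas \ref{lem:poisson}, \ref{lem:logconcave} and \ref{lem:bounded} show that w.s.h.p.\ $G$ is in $\cP_r$ or has a barrier of size at most $\eps n$. In the third case the same holds with $\eps=e^{-\sqrt{\ad}}$.

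Suppose that there is such a barrier. Lemma \ref{lem:small} gives a set $B$ with $1\leq b=|B|\leq\eps n$ and $e(B)>1.05b$. In both cases $\ad\leq\log^2n$, and $C_1\ad\eps^{\theta/2}\leq0.01$. So Lemma \ref{lem:edges}(i) and \eqref{eq:tail} give $e(B)\leq1.02b+11$. Hence $b\leq400$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}:}
If $\ad\leq\log^2n$ then w.h.p.\ $\Delta=O(\log^2n)$ by \eqref{eq:tail}. By Lemma \ref{lem:spread}, $G$ is then locally dense with probability $\sum_{b\leq400}O(n^b(\Delta^2/m)^{b+1})=o(1)$. Now apply Lemma \ref{lem:all} with a union bound over $r$. For borderline triples and $r=k$ use Lemma \ref{lem:complete}(ii) and (iii).
\qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:process}:}
Given its vertex set, of size $n'$, and its number of edges $m'$, the $(k+1)$-core of $F_i$ is distributed as $G_{n',m'}^{\delta\geq k+1}$. The core is obtained by repeatedly deleting vertices of degree at most $k$, so $i\leq kn+m'$. We show that w.h.p.\ none of three events occurs for any non-empty core with $k\geq2$.

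\medskip\noindent\textbf{Event 1:} $n'<\sqrt n$. Then $i\leq(k+1)n$. So $F_{(k+1)n}$ has a set of $b$ vertices, $k+2\leq b<\sqrt n$, that spans at least $(k+1)b/2$ edges. The probability of this, for some $k\geq2$, is at most
\[
\sum_{4\leq b<\sqrt n}\ \sum_{2\leq k<b}\Big(\frac{en}{b}\Big)^b\Big(\frac{6b}{n}\Big)^{(k+1)b/2}\leq\sum_{b\geq4}b\,(40n^{-1/4})^b=o(1).
\]

\noindent\textbf{Event 2:} the core is locally dense. Then $i\leq2n\log^2n$. By the first moment method, w.h.p.\ no set of at most $400$ vertices spans more edges than vertices in $F_{\lfloor2n\log^2n\rfloor}$.

\medskip\noindent\textbf{Event 3:} $n'\geq\sqrt n$ and $(n',k,m')$ is borderline. Let $\bar F_i$ be the complement of $F_i$ and let $U$ be the vertex set of the core. Then $\bar F_i[U]$ has $R'n'/2-s'$ edges, where $2\leq R'\leq\log n$ and $s'\leq\log n$, and all but at most $2\log n$ of its degrees equal $R'$.

By the Chernoff bound, w.h.p.\ the complement at the time when it has $\lceil n^{7/4}\rceil$ edges has two properties: every set of $b\geq\sqrt n$ vertices spans more than $b\log n$ edges, and the maximum degree is at most $3n^{3/4}$. The first property forces $\bar F_i$ to have fewer edges than this. The second then gives $\delta(F_i)\geq n-1-3n^{3/4}$. Either the core is all of $F_i$ or $k+1>\delta(F_i)$, and so $n'\geq n-3n^{3/4}$. Thus there are only $e^{o(n)}$ choices for $(i,U,R',s')$.

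Fix one of them. Given its number of edges, $\bar F_i[U]$ is uniform. At the cost of a factor $n^2$ we may replace it by the binomial random graph of the same density. Split $U$ into halves $U_1,U_2$ and expose the edges inside $U_1$. The numbers $e(v,U_2)$, $v\in U_1$, are independent binomial variables with mean between $0.9$ and $\log n$. Each takes any given value with probability at most $1/2$. So the required degrees occur with probability $e^{-\Omega(n)}$, and w.h.p.\ Event 3 does not occur.

\medskip
Finally, apply Lemma \ref{lem:all} to the cores with $n'\geq\sqrt n$. For each of the at most $n^4$ triples $(i,k,r)$, the probability that the core is non-empty, avoids the three events and is not in $\cP_r$ is $o(n^{-9/2})$. A union bound completes the proof.
\qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:degrees}:}
Part (ii) follows from the theorem of Salez stated in the introduction, and the second sentence of (i) is Lemma \ref{lem:logconcave}. By Lemmas \ref{lem:bounded} and \ref{lem:small}, it remains to find $\eps>0$ such that w.h.p.\ no set $B$ with $|B|\leq\eps n$ spans more than $1.05|B|$ edges.

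Take a minimal such $B$ and put $t=e(B)$. By the uniform integrability of the degrees, $t/n$ is as small as we wish when $\eps$ is small. The degrees $h_v$ of $G_\bd[B]$ are at least $2$, and those with $h_v\geq3$ sum to at least $2t-2|B|\geq2t/21$. In the configuration model, $2t$ given points are paired among themselves with probability at most $(t/m)^t$. Let $\tau\geq1$ and $y=\tau\sqrt{t/m}$. The expected number of such subgraphs with $t$ edges is at most
\[
\tau^{-2t/21}\prod_v\Big(1+\frac{d_v^2t}{m}+\sum_{h\geq3}\frac{(d_vy)^h}{h!}\Big)
\leq\tau^{-2t/21}\exp\Big\{\frac tm\sum_vd_v^2\big(1+\tau^2\min\{d_vy,1\}\big)\Big\}.
\]
By \eqref{eq:hyp} the squared degrees are uniformly integrable. So for each $\tau$ there is $\eps_\tau>0$ such that $\tau^2\sum_vd_v^2\min\{d_vy,1\}\leq n$ whenever $t\leq\eps_\tau n$. For these $t$ the bound is at most $(C_2\tau^{-2/21})^t$, where $C_2$ does not depend on $\tau$. One large $\tau$ shows that the sum over $\log n\leq t\leq\eps_\tau n$ is $o(1)$. For $t<\log n$ every fixed $\tau$ is allowed, so this part of the sum is $o(1)$ as well.
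\qed

\end{document}
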